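\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\AdS}{\widetilde{AdS}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}
   {\hfill $\diamondsuit$ \medskip}

\begin{document}

\title{Closed orbits and local symmetry of compact Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

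\section{Introduction}

A compact Lorentz manifold may have few isometries while its universal cover has many.  How far do the isometries of the cover determine the shape of the manifold?  Melnick \cite{Me} answered this question for aspherical, real-analytic, complete manifolds, when the connected isometry group of the cover is semisimple.  We give a shorter and more elementary proof of her theorem.  The answer involves the following construction.

\begin{defn}
Let $(Q,\mu)$ be a pseudo-Riemannian manifold, and let $f(q)$, $q \in Q$, be a smooth family of metrics on a manifold $P$.  The \emph{generalized warped product} $P \times_f Q$ is $P \times Q$ with the metric $f(q) + \mu$.  If $f(q) = h(q)\lambda$ for a fixed metric $\lambda$ and a positive function $h$, it is a \emph{warped product}, written $P \times_h Q$.  The isometries $\psi$ of $Q$ with $f \circ \psi = f$ form the group $\Isom(Q,f)$.
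\end{defn}

\subsection{Riemannian case}

Farb and Weinberger \cite{FW} showed that a closed aspherical Riemannian manifold whose universal cover has nondiscrete isometry group is an orbibundle with locally homogeneous fibers.  In the semisimple case with finite center, they split a finite cover as a generalized warped product.  The central point is that stabilizers are maximal compact subgroups, which they prove by comparing cohomological dimensions.

\subsection{Lorentz case}

Lorentz isometry groups can act nonproperly.  Kowalsky \cite{Kow} found the simple groups with finite center that do so.  Arouche, Deffaf, and Zeghib \cite{ADZ}, and then Deffaf, Melnick, and Zeghib \cite{DMZ}, obtained warped products from nonproper actions of semisimple groups with finite center and no local $SL_2(\R)$-factor.  Frances \cite{Fr} studied compact locally homogeneous Lorentz manifolds with semisimple isotropy.  Melnick's theorem allows infinite center, $SL_2(\R)$-factors, and orbits of any codimension.  In its statement, $\AdS^k$ is the universal cover of anti-de Sitter space, and $\widetilde{O}^0(2,k-1) = \Isom^0(\AdS^k)$.

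\begin{thm}[Melnick \cite{Me}]
\label{mainthm}
Let $X$ be the universal cover of a compact, aspherical, real-analytic, complete Lorentz manifold $M$.  Suppose that the identity component $G^0$ of $G = \Isom(X)$ is semisimple.

\smallskip
{\bf (1) Orbibundle.}  The $G^0$-orbits project to the fibers of an orbibundle
$$ P \rightarrow M \rightarrow Q $$
with $P$ aspherical and locally homogeneous.  The base $Q$ is a good orbifold, covered by the contractible manifold $\widetilde{Q} = G^0 \backslash X$.  The group $G/G^0$ acts properly discontinuously on $\widetilde{Q}$.

\smallskip
{\bf (2) Splitting.}  Exactly one of the following occurs.

\smallskip
{\bf A.}  The action of $G^0$ is proper.  Then $P = \Lambda \backslash G^0/K$, for a cocompact lattice $\Lambda$ and a maximal compact subgroup $K$.

If $Z(G^0)$ is finite, then $M$ is finitely covered by $P \times_f Q'$.  Here $Q'$ is a Lorentz manifold finitely covering $Q$, the values of $f$ are locally symmetric Riemannian metrics on $P$, and $\Isom^0(\widetilde{Q},f) = 1$.

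\smallskip
{\bf B.}  The action of $G^0$ is not proper.  Then
$$ X \cong \AdS^k \times_h L, \qquad G^0 = \widetilde{O}^0(2,k-1) \times G_2 $$
where $k \geq 3$, the manifold $L$ is Riemannian, and $h : L \rightarrow \R^+$ is real-analytic.  The $G^0$-orbits are Lorentzian, and $M$ is a Lorentzian orbibundle over the Riemannian orbifold $Q$, with fiber
$$ P = \Lambda \backslash (\AdS^k \times G_2/K_2) $$
Here $K_2$ is maximal compact in $G_2$, and $\Lambda \subset G^0$ acts freely, properly discontinuously, and cocompactly.

If $Z(G_2)$ is finite, then
$$ X \cong (\AdS^k \times G_2/K_2) \times_f \widetilde{Q} $$
and $\Isom^0(\widetilde{Q},f) = 1$.  The map $f$ takes values in the space $\mathcal{M} \cong \R^{1+m}$ of $G^0$-invariant Lorentz metrics on the first factor, where $m$ is the number of simple factors of $G_2$.
\end{thm}

\begin{cor}
\label{maincor}
If such an $M$ has a nonempty, open, locally homogeneous subset, then all of $M$ is locally homogeneous.
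\end{cor}

The statement differs from that in the October 2006 version of \cite{Me} at three places, where the literal wording cannot be kept.
\begin{enumerate}
\item It is asserted there that $\Isom^0(\widetilde{Q}) = 1$.  This fails in both {\bf A} and {\bf B}, as Section \ref{section.examples} shows.  What holds is discreteness of the group of isometries of $\widetilde{Q}$ that come from $X$; this group includes $\Isom(\widetilde{Q},f)$.
\item It is asserted there that $\mathcal{M} \cong \R^2$, which is the case $m=1$.  For $\AdS^3 \times {\bf H}^2 \times {\bf H}^2$ there are three parameters.
\item We call an orbibundle Lorentzian if its projection is a pseudo-Riemannian submersion.  The definition in \cite{Me} asks for isometric local sections.  We obtain these when $Z(G_2)$ is finite.  Otherwise, for the quotient metric on $Q$, they need not exist (Section \ref{example.nonproper}).
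\end{enumerate}

{\bf Proof Outline} for Theorem \ref{mainthm}:
\begin{itemize}
\item Every nonempty closed $G$-invariant set contains a closed orbit (Proposition \ref{closedorbit}).  If some closed orbit has compact stabilizers, then $G$ acts properly.
\item For a proper action, Smith theory shows that stabilizers are maximal compact (Section \ref{section.proper}).
\item For a nonproper action, we determine the stabilizer on an arbitrary closed orbit (Section \ref{section.isotropy}).  Unipotent radicals are excluded by a volume argument, and fixed points of noncompact factors by a timelike vector field.  What remains is that an ideal of the isometry algebra has a Lorentzian orbit with full isotropy.
\item This last condition is open and invariant.  The set where it fails is therefore closed and contains no closed orbit, so it is empty.  The warped product follows at once (Section \ref{section.warped}).
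\end{itemize}

The last step is the main saving.  It replaces the construction in \cite{Me} of totally geodesic lightlike foliations, the Lipschitz estimates for them, and the appeal to Zeghib's theorems \cite{Ze1}, \cite{Ze2}.  We also do without Gromov's stratification theorem, the results of \cite{Kow} and \cite{ADZ}, computations with root systems, Calabi--Markus arguments, and the Conner conjecture.  The outside results that we need are classical, and are stated in Section \ref{section.background} or where they are used.

Several ideas are borrowed.  The plan of studying the stabilizer on a closed orbit is Melnick's, and finding such an orbit by minimizing dimension goes back to Gromov \cite{Gr}.  The trace computation and the use of the Jacobson--Morozov theorem in Proposition \ref{reductive} adapt arguments in \cite{Me} and \cite[\S\S 3--4]{DMZ}.  The volume obstruction at the end of that proof is used for the light cone in \cite{Me}, and appears in general in work of Morita \cite{Mor}.  Deducing a warped product from isotropy is a technique of \cite{Ze3} and \cite{ADZ}.  Our exclusion of $k=2$ is an instance of the argument of Benoist and Labourie \cite{BL}.  The proper case combines the dimension count of \cite{FW} with a global slice, as in Abels \cite{Ab}, and a variant of the theorem of Conner and Raymond \cite{CR} on compact groups acting on aspherical manifolds.

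\section{Notation}

From Section \ref{section.background} on, $M$, $X$, and $G$ are as in Theorem \ref{mainthm}, except in the examples, where they are constructed.  Manifolds $M$ are connected, and $n = \dim M$.  We write $\Gamma \subset G$ for the deck group and $\Gamma_0 = \Gamma \cap G^0$.

Elements $Z$ of the Lie algebra $\g$ of $G$ are viewed as Killing fields, with value $Z_x$ at $x$; brackets are those of the group.  For a subalgebra $\mathfrak{a}$, put $\mathfrak{a} x = \{ Z_x : Z \in \mathfrak{a} \}$.  Stabilizers are written $G(x)$ and $\mathfrak{a}(x)$.

If $W$ is a nondegenerate subspace of a Lorentz vector space $T$, we regard $\so(W)$ as the subalgebra of $\so(T)$ that vanishes on $W^\perp$.

\section{Background and Terminology}
\label{section.background}

\subsection{Isometries}

The group $G$ is a second countable Lie group, and its orbit maps into the bundle $\mathcal{F}X$ of Lorentz frames are closed embeddings \cite{Ko}.  We identify $G(x)$ with its image in $O(T_xX)$.

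The map $Z \mapsto (Z_x, (\nabla Z)_x)$ is a $G(x)$-equivariant injection
\begin{equation}
\label{jet}
\g \hookrightarrow T_xX \oplus \so(T_xX)
\end{equation}
which sends $B \in \g(x)$ to $(0,B)$.  In particular, for $B \in \g(x)$ and $Z \in \g$,
\begin{equation}
\label{bracket}
[B,Z]_x = B Z_x, \qquad (\nabla [B,Z])_x = [B, (\nabla Z)_x]
\end{equation}

Let $R$ be the curvature tensor.  Since $X$ is real-analytic, complete, and simply connected, the following classical theorem applies.

\begin{thm}[\cite{KN} VI.7.2, VI.7.3]
\label{cartan}
A linear isometry $T_xX \rightarrow T_{x'}X$ carrying $(\nabla^j R)_x$ to $(\nabla^j R)_{x'}$ for all $j \geq 0$ is the derivative of an element of $G$.
\end{thm}

\subsection{The Lorentz algebra}

Let $T$ be a Lorentz vector space.  Identify $\Lambda^2 T$ with $\so(T)$ by $(a \wedge b)c = \langle b,c \rangle a - \langle a,c \rangle b$.  For a null line $\ell$, let $\mathfrak{q} \subset \so(T)$ be its stabilizer, let $\chi$ be the character of $\mathfrak{q}$ on $\ell$, and let $\mathfrak{u} = \ell \wedge \ell^\perp$.  As $\ell$ varies, these $\mathfrak{u}$ are the maximal subalgebras consisting of nilpotent elements.  Direct computation gives, for $0 \neq E \in \mathfrak{u}$,
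\begin{equation}
\label{nilp}
\ker E \cap \im E = \im E^2 = \ell, \qquad \ker E^2 = \ell^\perp
\end{equation}

An element $B \in \mathfrak{q}$ acts on $\ell$, $\ell^\perp/\ell$, and $T/\ell^\perp$ by $\chi(B)$, a skew operator, and $-\chi(B)$, respectively.  For suitable Euclidean structures, $\ad B - \chi(B)$ is skew on $\mathfrak{u}$, and $\ad B$ is skew on $\mathfrak{q}/\mathfrak{u}$.  So if $B$ normalizes a subspace $\h \subseteq \mathfrak{q}$, then
\begin{equation}
\label{trace}
\tr (\ad B|_\h) = \chi(B) \dim (\h \cap \mathfrak{u})
\end{equation}

\begin{lmm}
\label{dichotomy}
The Lie algebra $\h$ of a noncompact real algebraic subgroup of $O(T)$ has one of two forms:
\begin{enumerate}
\item $\h \subseteq \mathfrak{q}$ and $\h \cap \mathfrak{u} \neq 0$, for some null line $\ell$;
\item $\h = \so(W) \oplus \mathfrak{c}$, with $W$ Lorentzian, $\dim W \geq 2$, and $\mathfrak{c} \subseteq \so(W^\perp)$.
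\end{enumerate}
\end{lmm}

\begin{Pf}
If the unipotent radical is nontrivial, its Lie algebra lies in some $\mathfrak{u}$.  It determines $\ell$ by (\ref{nilp}), so $\h$ preserves $\ell$.

Otherwise the subgroup is reductive, and hence stable under a Cartan involution of $O(T)$, by a theorem of Mostow \cite{Mos}.  Thus $\h = \mathfrak{k}' \oplus (t \wedge W_0)$ for some timelike vector $t$, some $\mathfrak{k}' \subseteq \so(t^\perp)$, and some $W_0 \subseteq t^\perp$.  Noncompactness gives $W_0 \neq 0$.  Now $\mathfrak{k}'$ preserves $W_0$ and contains $[t \wedge W_0, t \wedge W_0] = \so(W_0)$.  Take $W = \R t \oplus W_0$.
\end{Pf}

\subsection{Proper actions and orbibundles}
\label{section.slices}

Let a Lie group $J$ act smoothly and properly on a manifold $L$.  Then $J$ preserves a Riemannian metric.  Suppose that all stabilizers in $J^0$ are conjugate.  By the slice theorem \cite{Pa}, $J^0 \backslash L$ is a manifold, and $L \rightarrow J^0 \backslash L$ is a Riemannian submersion and a fiber bundle.  Over a small ball, this bundle is trivialized by the normal exponential map of the central orbit.  The group $J/J^0$ acts properly discontinuously on $J^0 \backslash L$, because compact sets lift to compact sets, and a compact subset of $J$ meets only finitely many components.

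A \emph{good orbifold} is the quotient of a manifold by a smooth, properly discontinuous action, not necessarily faithful.  An \emph{orbibundle} with fiber $P$ is a map from a manifold to a good orbifold that is locally of the form $(P \times U)/F \rightarrow U/F$, with $F$ a finite group acting diagonally and freely on $P \times U$.

\subsection{Cohomological dimension}

\begin{lmm}
\label{smith}
Let a discrete group $\Delta$ act smoothly, properly discontinuously, and cocompactly on a contractible manifold $S$.  If a smooth action of a compact connected Lie group $K$ on $S$ commutes with $\Delta$, then it is trivial.
\end{lmm}

\begin{Pf}
The stabilizers in $\Delta$ have orders bounded by some $p_0$.  Elements of prime order greater than $p_0$ are dense in each nontrivial torus, so it suffices to treat one such $g \in K$, of order $p$.  Its fixed set $S^g$ is a closed $\Delta$-invariant submanifold.  By Smith's theorem \cite[Ch.\ III]{Bre}, $S^g$ has the $\F_p$-homology of a point.

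Let $Y$ be either $S$ or $S^g$.  Like any manifold with a smooth, properly discontinuous action, $Y$ has an invariant triangulation \cite{Il}.  There are finitely many orbits of simplices, and their stabilizers have order prime to $p$.  Hence $C_*(Y;\F_p)$ is a projective resolution of $\F_p$ over $\F_p\Delta$.  Applying $\mathrm{Hom}_\Delta( \, \cdot \, , \F_p\Delta)$ yields the finitely supported cochains on $Y$ (see \cite[VIII.7]{Bro}).  Therefore
$$ H^*_c(S^g;\F_p) \cong H^*(\Delta;\F_p\Delta) \cong H^*_c(S;\F_p) $$
The right side is nonzero in degree $\dim S$.  So $\dim S^g = \dim S$, and $S^g = S$.
\end{Pf}

\subsection{Symmetric spaces}

We use the following standard facts \cite{He}.  Let $J^0$ be a connected semisimple group with Lie algebra $\mathfrak{j}$, and let $K$ be a maximal compact subgroup; it is connected, and $J^0/K$ is contractible.  The Cartan involutions of $\mathfrak{j}$ form a simply connected symmetric space $\Sigma$ of nonpositive curvature.  The group $\Aut(\mathfrak{j})$ has finitely many components and acts properly and isometrically on $\Sigma$, and $J^0$ acts transitively.

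The group $K$ fixes some $o \in \Sigma$.  If $\mathfrak{j} = \mathfrak{k} \oplus \mathfrak{p}$ is the Cartan decomposition for $o$, then $[\mathfrak{k},\mathfrak{p}] = \mathfrak{p}$, and $Z \mapsto e^Z o$ is a diffeomorphism $\mathfrak{p} \rightarrow \Sigma$.  When $Z(J^0)$ is finite, $\Sigma = J^0/K$.  The $J^0$-invariant Riemannian metrics on $\Sigma$ are all symmetric, and are given by one positive parameter for each noncompact simple factor.

\section{Examples}
\label{section.examples}

These two examples justify the changes of wording listed in the introduction, and are not used in the proof.  Each is a warped product $N \times_h L$ of complete manifolds, with $L$ definite and $h$ bounded above and away from $0$.  Such a product is complete.  Indeed, by the geodesic equations \cite[7.38]{ON}, the $L$-component of a geodesic has bounded speed, and the $N$-component is a geodesic reparametrized by $\int dt/h$.

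\subsection{A homogeneous base in the proper case}

Give $X = {\bf H}^2 \times \R$ the metric $w(t)^2 g_{{\bf H}^2} - dt^2$, where $w = 2 + \cos t$.  It covers the product of a closed surface and a circle.  The scalar curvature $4w''/w + 2(w'^2 - 1)/w^2$ is a nonconstant analytic function of $t$.  So Killing fields are tangent to the copies of ${\bf H}^2$, and each is determined by its restriction to one of these hypersurfaces.  Thus $G^0 = PSL_2(\R)$, while $\widetilde{Q} = (\R,-dt^2)$ has translations.

\subsection{Infinite center in the nonproper case}
\label{example.nonproper}

Choose a left-invariant coframe $\theta_1,\theta_2,\theta_3$ on $\widetilde{SL}_2(\R)$ such that $\sum \theta_i^2$ has distinct Ricci eigenvalues \cite{Mi}.  On $\R^4$, put
$$ \alpha = \sin u_1 \, du_2 + \sin u_3 \, du_4, \qquad h_0 = 11 + \textstyle\sum_{j=1}^4 j \cos u_j $$
Give $L = \widetilde{SL}_2(\R) \times \R^4$ the metric $\theta_1^2 + \theta_2^2 + (\theta_3 + \alpha)^2 + \sum du_j^2$.  Let $X = \AdS^3 \times_h L$, with $h = \epsilon h_0$.  It has a compact quotient by the product of $(2\pi\Z)^4$ and two cocompact lattices of $\widetilde{SL}_2(\R)$.

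The scalar curvature is $-6/(\epsilon h_0)$ plus a function of $u$ independent of $\epsilon$.  For small $\epsilon$, it has a nondegenerate critical point $q \in \R^4$ at which the Hessian has distinct eigenvalues.  Killing fields are tangent to the fiber over $q$.  One that vanishes on this fiber is zero, because its normal derivative is skew and commutes with the Hessian.  The fiber is a metric product $\AdS^3 \times \widetilde{SL}_2(\R)$, and its Ricci eigenvalues confine the isotropy algebra to $\so(1,2)$.  So $\dim \g \leq 9$, and $\g = \so(2,2) \oplus \mathfrak{sl}_2(\R)$.  The base $\widetilde{Q}$ is Euclidean $\R^4$, which is homogeneous.

Suppose that a section of $X \rightarrow \widetilde{Q}$ near $u=0$ were isometric.  The vertical part of its derivative would take values in a null line at each point.  Its $\AdS^3$-component would then have rank at most $1$, and the section would be horizontal along the level sets of that component.  This gives a $3$-dimensional submanifold on which $\theta_1 = \theta_2 = \theta_3 + \alpha = 0$, and hence $d\alpha = 0$.  But $d\alpha$ is symplectic near $0$.

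\section{Closed orbits}

\begin{propn}
\label{closedorbit}
\
\begin{enumerate}
\item Each $G(x)$ is a real algebraic subgroup of $O(T_xX)$, and so has finitely many components.
\item Each nonempty, closed, $G$-invariant subset of $X$ contains a closed $G$-orbit.
\item If $Gy$ is closed, then $\Gamma_0$ acts freely, properly discontinuously, and cocompactly on $G^0/G^0(y)$, and hence on its finite cover $G^0/G(y)^0$.
\end{enumerate}
\end{propn}

\begin{Pf}
For $x,x' \in X$, let $I_r(x,x')$ be the set of linear isometries $T_xX \rightarrow T_{x'}X$ that match $\nabla^j R$ for $j \leq r$.  These are real algebraic sets, decreasing in $r$, so they are eventually constant.  By Theorem \ref{cartan}, their intersection consists of the derivatives of the isometries taking $x$ to $x'$.  The case $x = x'$ gives (1).

Closed invariant sets are preimages of compact subsets of $M$.  By Zorn's lemma, it suffices for (2) to show that a minimal nonempty one, $C$, is a single orbit.  Fix $r$, and let $\Phi$ assign to each frame over $C$ the components of $R, \ldots, \nabla^r R$ in that frame.  This map is $G$-invariant, and is equivariant for an algebraic representation of $O(1,n-1)$.  Choose an orbit $\mathcal{O}$ of least dimension in its image.  Since $\mathcal{O}$ is semialgebraic, $\overline{\mathcal{O}} \setminus \mathcal{O}$ is a union of orbits of smaller dimension \cite[\S 2.8]{BCR}.  Hence $\Phi^{-1}(\mathcal{O}) = \Phi^{-1}(\overline{\mathcal{O}})$ is closed.  It is a union of fibers of $\mathcal{F}X$, lying over a nonempty closed invariant subset of $C$, which must be $C$ itself.  So for $x,x' \in C$, every $I_r(x,x')$ is nonempty, and therefore $x' \in Gx$.

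If $Gy$ is closed, it is homeomorphic to $G/G(y)$, and $\Gamma$ acts on it freely, properly discontinuously, and cocompactly.  The component $G^0 y$ is open in $Gy$, so its stabilizer $\Gamma \cap G^0 G(y)$ is cocompact on it.  By (1), this stabilizer contains $\Gamma_0$ with finite index.  This proves (3).
\end{Pf}

\begin{cor}
\label{proper}
If $Gy$ is closed and $G(y)^0$ is compact, then $G$ acts properly on $X$.
\end{cor}

\begin{Pf}
The group $G(y)$ is compact and $\Gamma$ is cocompact on $G/G(y)$, so $G = \Gamma C$ for a compact set $C$.  If $A \subset X$ is compact, only finitely many $\gamma \in \Gamma$ satisfy $\gamma C A \cap A \neq \emptyset$.  Thus $\{ g : gA \cap A \neq \emptyset \}$ lies in finitely many translates of $C$.
\end{Pf}

\section{Proof of main theorem}

\subsection{Proper case}
\label{section.proper}

We state the first two propositions so that they also serve in the nonproper case.

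\begin{propn}
\label{properstructure}
Let a Lie group $J$ act smoothly, faithfully, properly, and cocompactly on a contractible manifold $L$.  Suppose that $J^0$ is semisimple, with maximal compact subgroup $K$, and let $\Delta$ be the centralizer of $J^0$ in $J$.
\begin{enumerate}
\item All stabilizers in $J^0$ are conjugate to $K$, and $J^0 \backslash L$ is a contractible manifold.
\item If $Z(J^0)$ is finite, then $J^0$ has trivial center and no compact factors, and $L = J^0/K \times S$, with $J^0$ acting only on the first factor and $\Delta$ only on the second.  Every $J$-invariant Riemannian or Lorentz metric on $L$ has the form $J^0/K \times_f S$, where the $f(s)$ are invariant Riemannian metrics.
\end{enumerate}
\end{propn}

\begin{Pf}
The group $J$ acts on $\Sigma$ through $\Ad$.  Let $o \in \Sigma$ be fixed by $K$.  Choose a smooth, compactly supported $\varphi \geq 0$ on $L$ that is positive somewhere on every $J$-orbit.  For $x \in L$, consider the function
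$$ \sigma \mapsto \int_J \varphi(g^{-1}x) \, d(\sigma, go)^2 \, dg $$
on $\Sigma$, where $dg$ is left Haar measure.  The integrand has compact support, by properness.  Nonpositive curvature makes this function smooth and proper, with positive definite Hessian.  Its unique minimum $\pi(x)$ defines a smooth $J$-equivariant map $\pi : L \rightarrow \Sigma$, which is a submersion because $J^0$ is transitive on $\Sigma$.

Let $S = \pi^{-1}(o)$.  The map $(Z,s) \mapsto e^Z s$ is a diffeomorphism $\mathfrak{p} \times S \rightarrow L$.  So $S$ is contractible, and $J(o)$ acts properly and cocompactly on it.  The group $\Delta = \ker \Ad$ is discrete.  It is cocompact in $J(o)$, since $J/\Delta$ is an open subgroup of $\Aut(\mathfrak{j})$.  Now Lemma \ref{smith} shows that $K$ fixes $S$ pointwise.  The stabilizer in $J^0$ of a point of $S$ is compact and contains $K$, so it equals $K$.  Every $J^0$-orbit meets $S$, so all stabilizers are conjugate to $K$.  Then $L \rightarrow J^0 \backslash L$ is a bundle with contractible fiber and total space, which proves (1).

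If the center is finite, then $\Sigma = J^0/K$, and $(gK,s) \mapsto gs$ is a diffeomorphism $J^0/K \times S \rightarrow L$.  The groups $J^0$ and $\Delta$ act as claimed.  The center and the compact factors act trivially, so they are trivial.  At $s \in S$ we have $T_sL = \mathfrak{p} \oplus T_sS$, where $K$ fixes $T_sS$ and $\mathfrak{p} = [\mathfrak{k},\mathfrak{p}]$.  The two summands are therefore orthogonal for any invariant metric, which must have the form $J^0/K \times_f S$.  If the metric is Lorentzian, then the compact connected group $K$ fixes a timelike vector.  This vector lies in $T_sS$, so $f(s)$ is Riemannian.
\end{Pf}

\begin{propn}
\label{orbibundle}
Suppose that $X = N \times L$ and $G = I \times J$, acting factorwise.  Suppose that $I$ is transitive on $N$ and has finitely many components, and that $J$ acts properly on $L$.  Then part (1) of Theorem \ref{mainthm} holds, with
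$$ P = \Gamma_0 \backslash (N \times J^0/K) $$
for $K$ maximal compact in $J^0$.
\end{propn}

\begin{Pf}
Both $N$ and $L$ are contractible, and $J$ is cocompact on $L$ because $\Gamma$ is cocompact on $X$.  By Proposition \ref{properstructure}, $\widetilde{Q} = G^0 \backslash X = J^0 \backslash L$ is a contractible manifold, and every $G^0$-orbit is a copy of the contractible homogeneous space $N \times J^0/K$.  By Proposition \ref{closedorbit}, $\Gamma_0$ is cocompact on one of these orbits, hence on all.  So $P$ is a closed, aspherical, locally homogeneous manifold.

By Section \ref{section.slices}, $G/G^0$ acts properly discontinuously on $\widetilde{Q}$.  Put $Q = (\Gamma/\Gamma_0) \backslash \widetilde{Q}$.  Let $q \in \widetilde{Q}$ correspond to the orbit $Y$, and let $U$ be a small ball about $q$.  The normal exponential map in $L$ identifies the preimage of $U$ in $X$ with $Y \times U$, and the stabilizer $\Gamma(q)$ acts diagonally on this product.  The group $F = \Gamma(q)/\Gamma_0$ is finite, and elements of $\Gamma$ outside $\Gamma(q)$ move $U$ off itself.  The part of $M$ over $U/F$ is thus $(P \times U)/F$, with $F$ acting freely.
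\end{Pf}

Assume now that $G$ acts properly.  Proposition \ref{orbibundle}, with $N$ a point and $J=G$, gives part (1) and the first assertion of {\bf A}, with $\Lambda = \Gamma_0$.

Suppose also that $Z(G^0)$ is finite.  Proposition \ref{properstructure} gives $X = G^0/K \times_f \widetilde{Q}$, with $\widetilde{Q}$ Lorentzian.  The subgroup $G^0 \times \Delta$ has finite index in $G$, since $\Aut(\g)$ has finitely many components.  Let $\Gamma' = \Gamma \cap (G^0 \times \Delta)$.  Its projection to $G^0$ normalizes the cocompact lattice $\Gamma_0$.  By the Borel density theorem, a lattice in a connected semisimple group without compact factors has discrete normalizer \cite[Ch.\ V]{Rag}.  So $\Gamma_0$ has finite index in that projection.  Its preimage in $\Gamma'$ is $\Gamma_0 \times (\Gamma \cap \Delta)$, which therefore has finite index in $\Gamma$.

The group $\Gamma \cap \Delta$ acts freely on $X$ and trivially on $G^0/K$, so it acts freely on $\widetilde{Q}$.  With $Q' = (\Gamma \cap \Delta) \backslash \widetilde{Q}$, the corresponding finite cover of $M$ is $P \times_f Q'$.

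Finally, each element of $\Isom(\widetilde{Q},f)$ extends to an isometry of $X$ acting trivially on the first factor.  A one-parameter group of such elements thus comes from $G^0$, which acts trivially on $\widetilde{Q}$.  Hence $\Isom^0(\widetilde{Q},f) = 1$, and {\bf A} is proved.

\subsection{Nonproper case: isotropy on a closed orbit}
\label{section.isotropy}

From now on, assume that $G$ does not act properly.  By Corollary \ref{proper}, every point with closed orbit has noncompact connected stabilizer.  Let $y$ be any such point, and put
$$ T = T_yX, \qquad H = G(y)^0, \qquad \h = \g(y), \qquad V = \g y \cong \g/\h $$

\begin{propn}
\label{reductive}
We have $\h = \so(W) \oplus \mathfrak{c}$, where $W \subseteq T$ is Lorentzian of dimension $k \geq 2$, and $\mathfrak{c} \subseteq \so(W^\perp)$.
\end{propn}

\begin{Pf}
If not, Lemma \ref{dichotomy} gives a null line $\ell$ with $\h \subseteq \mathfrak{q}$ and $d = \dim (\h \cap \mathfrak{u}) > 0$.  Fix a nonzero $E \in \h \cap \mathfrak{u}$.

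\smallskip
{\bf Step 1}: $G^0/H$ has an invariant volume form.

If $V \not\subseteq \ell^\perp$, then $\ell = E^2 V \subseteq V$, by (\ref{nilp}).  Whether or not this occurs, each $B \in \h$ has trace $\epsilon \chi(B)$ on $V$, with $\epsilon \in \{0,1\}$.  Since $\g$ is unimodular, (\ref{trace}) gives
$$ 0 = \tr (\ad B) = (d + \epsilon) \chi(B) $$
So $\h$ annihilates $\ell$, and acts without trace on $\g/\h$.

\smallskip
{\bf Step 2}: An element of the normalizer of $\h$.

By (\ref{jet}), $\ad E$ is nilpotent on $\g$.  The Jacobson--Morozov theorem \cite[IX.7.4]{He} provides $A, E' \in \g$ with $[A,E] = 2E$ and $[E,E'] = A$.  Evaluating these relations at $y$ by (\ref{bracket}) gives $E A_y = 0$ and $A_y = E E'_y$.  Hence $A_y \in \ker E \cap \im E = \ell$.  For every $B \in \h$, Step 1 now gives $[B,A]_y = B A_y = 0$.  That is, $A$ normalizes $\h$.

\smallskip
{\bf Step 3}: This element changes the volume.

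Let $D = (\nabla A)_y \in \so(T)$.  By the second formula in (\ref{bracket}), $[A,B] = [D,B]$ for all $B \in \h$.  In particular $[D,E] = 2E$.  Thus $D$ preserves $\ell = \im E^2$, and (\ref{trace}), applied to $\R E$, gives $\chi(D) = 2$.  Applied to $\h$, it shows that $\ad A$ has trace $2d$ on $\h$, and therefore trace $-2d$ on $\g/\h$.

By Proposition \ref{closedorbit}, $\Gamma_0 \backslash G^0/H$ is a closed manifold, and it inherits the volume form of Step 1.  Right translation by $e^A$ is a diffeomorphism of this manifold that multiplies the volume form by $e^{2d} \neq 1$.  This is impossible.
\end{Pf}

\begin{defn}
Let $\g_1$ be an ideal of $\g$.  A point $x$ is \emph{standard for $\g_1$} if $W_x = \g_1 x$ is Lorentzian of dimension at least $2$, and $\g_1(x) = \so(W_x)$.
\end{defn}

\begin{propn}
\label{standard}
The point $y$ is standard for some ideal of $\g$.
\end{propn}

\begin{Pf}
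Let $\s = \so(W) \subseteq \h$.  The $\s$-module $\g$ is completely reducible, by Weyl's theorem if $k \geq 3$, and by (\ref{jet}) if $k=2$.  So $\g = \mathfrak{z} \oplus \mathfrak{r}$, where $\mathfrak{z}$ is the centralizer of $\s$ and $\mathfrak{r} = [\s,\g]$.  Since $[\mathfrak{z},\mathfrak{r}] \subseteq \mathfrak{r}$, the subspace
$$ \g_1 = \mathfrak{r} + [\mathfrak{r},\mathfrak{r}] $$
is an ideal.  Evaluation at $y$ maps $\mathfrak{r}$ onto $\s V \subseteq W$, with kernel $[\s,\h] = [\s,\s]$.

\smallskip
{\bf Case $k = 2$.}  Here $\s$ is abelian, so $\dim \mathfrak{r} \leq 2$ and $\dim \g_1 \leq 3$.  As $\g$ has no center, $\g_1$ is a nonzero semisimple ideal.  Thus $\dim \g_1 = 3$, $\dim \mathfrak{r} = 2$, and $\mathfrak{r} y = W$.  Because $[\s,\g] \subseteq \g_1$, the algebra $\s$ centralizes the complementary ideal, and so lies in $\g_1$.  Hence $\g_1 = \s \oplus \mathfrak{r}$, and $y$ is standard for $\g_1$.

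\smallskip
{\bf Case $k \geq 3$.}  Now $W$ is irreducible and $\mathfrak{r} = \s \oplus \mathfrak{w}$, where the module $\mathfrak{w}$ is zero or maps isomorphically onto $W$.  The module $[\mathfrak{w},\mathfrak{w}]$ is a quotient of $\Lambda^2 W \cong \s$.  It has no trivial summand, so it lies in $\mathfrak{r}$.  Thus $\g_1 = \s \oplus \mathfrak{w}$, and $y$ is standard unless $\mathfrak{w} = 0$.

Suppose that $\mathfrak{w} = 0$, so that $\s$ is an ideal.  Let $Z_i$ and $Z^i$ be bases of $\s$ dual under the Killing form, and define
$$ \xi = \sum_i \nabla_{Z_i} Z^i $$
This vector field is invariant under the normalizer $G^*$ of $\s$.  The group $G^*$ contains $G^0$, and has finite index in $G$ because $\g$ has finitely many ideals.  In normal coordinates at $y$, the elements of $\s$ are linear fields, so
$$ \xi(v) = \sum_i Z^i Z_i v + O(|v|^2) $$
The Casimir operator $\sum Z^i Z_i$ is a nonzero scalar on $W$.  So $\xi$ is timelike at small multiples of a timelike $v \in W$.

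For some $a > 0$, then, the closed $G^*$-invariant set $C = \{ \langle \xi,\xi \rangle = -a \}$ is nonempty.  The set $GC$ is a finite union of translates of $C$, so it is closed.  By Proposition \ref{closedorbit}, some $z \in C$ has closed orbit.  But $G(z)^0$ fixes the timelike vector $\xi_z$, so it is compact, a contradiction.
\end{Pf}

\subsection{Nonproper case: the warped product}
\label{section.warped}

\begin{propn}
\label{everywhere}
There is a unique ideal $\g_1$ for which all points of $X$ are standard.  The subalgebras $\g_1(x)$ are conjugate to one another in the adjoint group of $\g_1$.
\end{propn}

\begin{Pf}
Let $X(\g_1)$ be the set of points standard for an ideal $\g_1$.

\smallskip
{\bf Step 1}: $X(\g_1)$ is open.

Let $x \in X(\g_1)$ and $\s = \g_1(x)$, and let $G_1 \subseteq G^0$ be the connected subgroup with Lie algebra $\g_1$.  The algebra $\s$ vanishes along the image $S$ under $\exp_x$ of a small ball in $W_x^\perp$.  This submanifold is transverse to $G_1 x$, so $G_1 S$ is a neighborhood of $x$.  For $p \in S$ we have $\g_1(p) \supseteq \s$.  If the ball is small, equality holds by semicontinuity of rank.  Then $W_p$ is close to $W_x$, so it is Lorentzian and complementary to $T_pS$.  Since $\s$ annihilates $T_pS$, it acts faithfully on $W_p$, and by dimension it acts as all of $\so(W_p)$.  Finally, $T_pS$ is orthogonal to $\s W_p = W_p$.  So all points of $G_1 S$ are standard, with stabilizers conjugate to $\s$.

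\smallskip
{\bf Step 2}: The sets $X(\g_1)$ are disjoint.

Let $x$ be standard for $\g_1$ and $\g_1'$, with subspaces $W$ and $W'$.  Since $\g_1'$ is an ideal, $W'$ is invariant under $\so(W)$, and so $W' = (W' \cap W) \oplus (W' \cap W^\perp)$.  The first summand contains a timelike vector and is invariant, so it is $W$.  By symmetry, $W = W'$.  Now $\g_1/\so(W) \cong W = \so(W) W$, so $\g_1$ is the ideal generated by $\so(W)$.  The same is true of $\g_1'$.

\smallskip
{\bf Step 3}: The sets $X(\g_1)$ cover $X$.

The complement of their union is closed and $G$-invariant.  By Proposition \ref{standard} it contains no closed orbit, so by Proposition \ref{closedorbit} it is empty.  The proposition follows, because $X$ is connected.
\end{Pf}

Let $\s = \g_1(y) = \so(W)$, and $k = \dim W$.  Let $\widetilde{G}_1$ be the simply connected group with Lie algebra $\g_1$, and let $H_1$ be the connected subgroup with Lie algebra $\s$.  As $\s$ annihilates no nonzero vector of $\g_1/\s \cong W$, it is its own normalizer in $\g_1$.  So $H_1$ is closed, and $N = \widetilde{G}_1/H_1$ is the universal cover of the conjugacy class of $\s$.

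The map $x \mapsto \g_1(x)$ to this conjugacy class is smooth and equivariant.  Since $X$ is simply connected, it lifts to a $\widetilde{G}_1$-equivariant submersion $X \rightarrow N$.  Let $L$ be the fiber over the base point.  The algebra $\s$ vanishes along $L$, so the connected group $H_1$ fixes $L$ pointwise.  Therefore
$$ N \times L \rightarrow X, \qquad (gH_1,p) \mapsto gp $$
is a diffeomorphism.  In particular, $N$ and $L$ are contractible.

For $p \in L$, the space $T_pL$ is annihilated by $\s$, so it equals $W_p^\perp$.  Thus $L$ is Riemannian and orthogonal to the orbits.  An $\s$-invariant symmetric form on $W$ is unique up to scale.  So the metrics on the orbits are multiples of one invariant Lorentz metric on $N$, and
$$ X = N \times_h L $$
The function $h$ never vanishes, so we may take it positive.  It is real-analytic, because the totally geodesic submanifold $L$ and the Killing fields are.

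The metric on $N$ has isotropy algebra $\so(W)$, so it has constant curvature.  By dimension, $\g_1$ is the full Killing algebra of the model space.  It is semisimple, so the curvature is not zero.  After rescaling, the simply connected homogeneous space $N$ is $\widetilde{dS}^k$ or $\AdS^k$.

By uniqueness, $G$ normalizes $\g_1$, so it preserves both foliations of $N \times L$.  Each element of $G$ is thus a pair, consisting of a homothety of $N$ and an isometry of $L$.  Because the curvature of $N$ is a nonzero constant, the homothety is an isometry, and then $h$ is preserved.  Hence
\begin{equation}
\label{product}
G = \Isom(N) \times \Isom(L,h)
\end{equation}

\begin{propn}
The dimension $k$ is at least $3$, and $N = \AdS^k$.
\end{propn}

\begin{Pf}
For $k \geq 3$, the space $\widetilde{dS}^k \cong S^{k-1} \times \R$ is not contractible.  It remains to exclude $k=2$.

In that case, let $\omega_N$ and $\omega_L$ be the volume forms of the factors, pulled back to $X$.  Pull back also one of the two null line bundles of $N$, with its Levi-Civita connection, whose curvature is $\pm \omega_N$.  By (\ref{product}), these objects all descend to a finite cover $M'$ of $M$, on which we may take the line bundle to be trivial.  A nowhere zero section gives a connection form $\alpha$ on $M'$ with $d\alpha = \pm \omega_N$.  Then $d(\alpha \wedge \omega_L) = \pm \omega_N \wedge \omega_L$ is an exact volume form on a closed manifold, contrary to Stokes' theorem.
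\end{Pf}

\subsection{Nonproper case: orbibundle and splitting}

The group $\Isom(\AdS^k)$ is transitive and has finitely many components.  The group $J = \Isom(L,h)$ is closed in the isometry group of the Riemannian manifold $L$, so it acts properly.  Put $G_2 = J^0$.  By (\ref{product}), $G^0 = \widetilde{O}^0(2,k-1) \times G_2$.  This group has noncompact stabilizers, so we are in case {\bf B}, and not in case {\bf A}.

Proposition \ref{orbibundle} gives part (1) and the description of $P$, with $\Lambda = \Gamma_0$.  The orbits contain copies of $\AdS^k$, so they are Lorentzian.  Give $\widetilde{Q} = G_2 \backslash L$ the quotient Riemannian metric.  Both maps $X \rightarrow L \rightarrow \widetilde{Q}$ are pseudo-Riemannian submersions, so the orbibundle is Lorentzian.

If $Z(G_2)$ is finite, Proposition \ref{properstructure} gives $L = G_2/K_2 \times_{f_2} \widetilde{Q}$.  The function $h$ is $G_2$-invariant, so it is a function on $\widetilde{Q}$.  With $f = (h,f_2)$,
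$$ X = (\AdS^k \times G_2/K_2) \times_f \widetilde{Q} $$
and the slices $\{ \mathrm{pt} \} \times \widetilde{Q}$ are isometric sections.  An invariant Lorentz metric on the first factor is given by a positive scale on $\AdS^k$ and one on each of the $m$ irreducible factors of $G_2/K_2$, so $\mathcal{M} \cong \R^{1+m}$.  The argument at the end of Section \ref{section.proper} shows that $\Isom^0(\widetilde{Q},f) = 1$.  This completes the proof of Theorem \ref{mainthm}.

\begin{Pf} (of Corollary \ref{maincor})
By Theorem \ref{cartan}, the preimage in $X$ of a locally homogeneous open set lies in one $G$-orbit.  Since $G$ has countably many components, $G^0$ has an open orbit.  Then the connected manifold $\widetilde{Q}$ is a point, and $G^0$ is transitive on $X$.
\end{Pf}

\end{document}
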